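# The equivariant Brauer group without countability, and the groups whose actions always lift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crocker, Kumjian, Raeburn and Williams described the equivariant Brauer group $\mathrm{Br}_G(T)$ in terms of group cohomology when $H^2(T;\mathbb Z)$ is countable. We prove a structure theorem for every second countable locally compact transformation group, and compute the kernel of the forgetful map with no extension ambiguity. We then classify the groups for which the lifting obstructions always vanish, and the groups for which lifts are always unique. The only nontrivial group with both properties is $\mathbb R$.

## 1. Introduction

Throughout, $G$ is a second countable locally compact group acting on a second countable locally compact Hausdorff space $T$. We write $H^n(T)$ for integral Čech cohomology. An *algebra over $T$* is a separable stable continuous-trace C\*-algebra with spectrum $T$. Actions on such algebras are always required to cover the given action on $T$.

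The Morita equivalence classes of these actions form the group $\mathrm{Br}_G(T)$ of [CKRW]. The Dixmier–Douady class gives the forgetful homomorphism
$$F:\mathrm{Br}_G(T)\to H^3(T)^G,\qquad [A,\alpha]\mapsto\delta(A).$$
Its image says which algebras carry an action. Its kernel parametrizes the actions on any one of them. Put
$$M=H^2(T),\qquad \mathcal Z=C(T,\mathbb T),\qquad A_0=C_0(T,\mathcal K),$$
and let $\tau$ be the translation action on $A_0$.

### Previous results

The main theorem of [CKRW, Theorem 5.1] describes $\operatorname{im}F$, and describes $\ker F$ up to an extension, using Moore's Borel group cohomology [Mo]. It assumes that $M$ is countable. Its principal application [CKRW, Corollary 6.1] is that $F$ is bijective for $G=\mathbb R$ when $H^1(T)$ and $H^2(T)$ are countable.

For discrete $G$, the description follows without countability from Kumjian [Ku]. Special classes of actions are treated in [PRW, EW, BCR]. For $G=\mathbb R^n$, Meyer and Pennig [MP] express liftability by one obstruction in the continuous cohomology group $H^3_c(\mathbb R^n,C(T,\mathbb R))$.

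For general $G$, Tu [Tu], building on [KMRW], identifies $\mathrm{Br}_G(T)$ with a sheaf cohomology group of the nerve of $G\ltimes T$. This does not identify the subquotients with Borel group cohomology. Indeed, the sheaf-theoretic and Borel group cohomologies can differ [AM].

### New results

Let $\zeta:\operatorname{Aut}_T(A_0)\to M$ be the Phillips–Raeburn homomorphism, defined on the Polish group of $C_0(T)$-linear automorphisms. Call a map $G^p\to M$ *liftable* if it equals $\zeta\circ\phi$ for a Borel map $\phi:G^p\to\operatorname{Aut}_T(A_0)$. Liftable cochains form a complex, whose cohomology we denote by $H^p_\ell(G,M)$. The idea of remembering a Polish cover of a Čech cohomology group is due to Bergfalk, Lupini and Panagiotopoulos [BLP].

**Theorem A.** *The following hold for every $(G,T)$.*

**(a)** *There is an exact sequence*
$$M^G\xrightarrow{d_2''}H^2(G,\mathcal Z)\xrightarrow{\ \xi\ }\ker F\xrightarrow{\ \eta\ }H^1_\ell(G,M)\xrightarrow{d_2'}H^3(G,\mathcal Z),$$
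*where $\eta[A_0,\alpha]$ is the class of $s\mapsto\zeta(\alpha_s\tau_s^{-1})$.*

**(b)** *There are homomorphisms*
$$d_2:H^3(T)^G\to H^2_\ell(G,M),\qquad d_3:\ker d_2\to H^3(G,\mathcal Z)/\operatorname{im}d_2'$$
*with $\operatorname{im}F=\ker d_3$.*

**(c)** *Let $E$ be the unitary group of $L^\infty[0,1]$ with the strong topology. The Polish $G$-modules $P=C(T,E)$ and $Q=C(T,E/\mathbb T)$ fit into an exact sequence*
$$0\to\mathcal Z\to P\xrightarrow{\ j\ }Q\xrightarrow{\ \zeta\ }M\to0,\tag{1}$$
*whose iterated connecting maps are $d_2''$ and $d_2'$. In terms of Borel cochains, there is a group isomorphism*
$$\ker F\cong\frac{\{(u,q)\in C^2(G,P)\times C^1(G,Q):\ \partial u=0,\ ju=\partial q\}}{\{(\partial v,\ jv-\partial\phi):\ v\in C^1(G,P),\ \phi\in Q\}}.\tag{2}$$

**(d)** *If $M$ is countable, then $H^p_\ell(G,M)$ is the Moore cohomology of the discrete module $M$, and (a) and (b) reduce to [CKRW, Theorem 5.1].*

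The change of coefficients is necessary. In Section 4 we give an example in which no group topology on $M$ makes the original statement true. We also settle a point left open in [CKRW, §4]: the stabilizer of $\delta(A)$ in $\operatorname{Homeo}(T)$ need not be closed.

Say that $G$ has **(EX)** if $F$ is surjective for every $G$-space $T$. Equivalently, $d_2$ and $d_3$ always vanish. Say that $G$ has **(UN)** if $F$ is injective for every $T$. Let $\mathrm{Aff}$ be the connected $ax+b$ group.

**Theorem B.**

1. *$G$ has (EX) if and only if it is isomorphic to $\mathbb R^2$, $\mathrm{Aff}$, $\Gamma$, or a semidirect product $\mathbb R\rtimes\Gamma$, where $\Gamma$ is a countable discrete free group, possibly trivial.*
2. *$G$ has (UN) if and only if it is isomorphic to $K$ or $K\times\mathbb R$, where $K$ is a product of at most countably many simply connected compact simple Lie groups, possibly trivial.*

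*In particular, $F$ is bijective for every $T$ if and only if $G$ is trivial or $G\cong\mathbb R$.*

The sufficiency statements follow quickly from Tu's theorem, and overlap with the results cited above. The new content is necessity. Its proof must use noncompact spaces, by our last result.

**Theorem C.** *Let $G$ be a simply connected Lie group with Lie algebra $\mathfrak n\rtimes\mathbb RX$, where all eigenvalues of $\operatorname{ad}X$ on $\mathfrak n$ have positive real part. Then $F:\mathrm{Br}_G(T)\to H^3(T)$ is an isomorphism for every compact $G$-space $T$.*

## 2. Standard facts

Give $\operatorname{Aut}A$ the point-norm topology and the unitary multiplier group $UM(A)$ the strict topology. Both are Polish. All group cochains are normalized.

A *twisted action* is a pair of normalized Borel maps $\alpha:G\to\operatorname{Aut}A$ and $u:G^2\to UM(A)$, with $\alpha_s$ covering $s$, such that
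$$\alpha_s\alpha_t=\operatorname{Ad}u(s,t)\,\alpha_{st},\qquad \alpha_r(u(s,t))u(r,st)=u(r,s)u(rs,t).$$
For a Borel map $v:G\to UM(A)$, it is *exterior equivalent* to
$$\big(\operatorname{Ad}v_s\,\alpha_s,\ \ v_s\alpha_s(v_t)u(s,t)v_{st}^*\big).$$
Conjugation by an inner automorphism $\operatorname{Ad}w$ is the exterior equivalence with $v_s=w\alpha_s(w^*)$.

None of the following facts requires countability of $M$.

**(F1)** The class $\delta$ is a bijection from $C_0(T)$-isomorphism classes of algebras over $T$ onto $H^3(T)$. It is additive for the balanced tensor product [RW].

**(F2)** For every algebra $A$ over $T$ there is an exact sequence
$$1\to\mathcal Z\to UM(A)\xrightarrow{\operatorname{Ad}}\operatorname{Aut}_T(A)\xrightarrow{\zeta}M\to0.$$
The map $\zeta$ respects $C_0(T)$-isomorphisms and satisfies $\zeta(\phi\otimes\psi)=\zeta(\phi)+\zeta(\psi)$. If $\gamma$ covers a homeomorphism $h$, then $\zeta(\gamma\phi\gamma^{-1})=h\cdot\zeta(\phi)$. Such a $\gamma$ exists exactly when $h$ fixes $\delta(A)$. See [PR1, Theorems 2.1 and 2.22], [PR2, Proposition 3.10], and the local computation in [CKRW, Lemma 4.4].

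**(F3)** Two actions on algebras over $T$ have the same Brauer class exactly when a $C_0(T)$-isomorphism makes them exterior equivalent [CKRW, Lemma 3.1].

**(F4)** For a twisted action $(\alpha,u)$, the twisted action $(\alpha\otimes\mathrm{id},u\otimes1)$ on $A\otimes\mathcal K$ is exterior equivalent to an action [PaR, Theorem 3.4].

**(F5)** A continuous homomorphism of Polish groups has Borel image, and has a Borel right inverse on that image [Ke, 12.17 and 15.2]. We choose the right inverse to preserve the identity.

By (F3) and (F4), every twisted action has a well-defined class in $\mathrm{Br}_G(T)$, additive under tensor products. Two twisted actions have the same class exactly when, after tensoring with $\mathcal K$, a $C_0(T)$-isomorphism makes them exterior equivalent.

## 3. Proof of Theorem A

Liftable cochains are closed under $\partial$, by (F2) and the continuity of $(s,\phi)\mapsto\tau_s\phi\tau_s^{-1}$.

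Liftability can be tested on any algebra over $T$. Given $A$ and $A'$, choose $B$ with $A\otimes_{C_0(T)}B\cong A'$. Then $\phi\mapsto\phi\otimes\mathrm{id}$ is a continuous homomorphism $\operatorname{Aut}_T(A)\to\operatorname{Aut}_T(A')$ preserving $\zeta$.

### 3.1. An abelian presentation

For $A_0=C_0(T,\mathcal K(\mathcal H))$ we have
$$UM(A_0)=C(T,U(\mathcal H)),\qquad \operatorname{Aut}_T(A_0)=C(T,PU(\mathcal H)),$$
with the compact-open topologies. Up to a fixed sign, $\zeta(\phi)$ is the Chern class of the pullback by $\phi$ of the circle bundle $U\to PU$.

Call a closed abelian subgroup $E\subset U(\mathcal H)$ containing $\mathbb T$ a *model* if $\zeta$ maps $Q=C(T,E/\mathbb T)$ onto $M$. Put $P=C(T,E)$ and $j=\operatorname{Ad}$. Then $Q$ acts trivially on $P$, and
$$v\in UM(A_0),\ \operatorname{Ad}v\in Q\quad\Longrightarrow\quad v\in P.\tag{3}$$
So (1) is exact for every model.

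The unitary group $E$ of $L^\infty[0,1]$ is a model. It is contractible, by the homotopy that replaces a function by $1$ on $[0,t]$. Hence the locally trivial circle bundle $E\to E/\mathbb T$ is universal.

**Lemma 1.** *For any model, every Borel map $\phi:G^p\to\operatorname{Aut}_T(A_0)$ factors as $\phi=\operatorname{Ad}v\circ q$, with $v:G^p\to UM(A_0)$ and $q:G^p\to Q$ Borel.*

*Proof.* The continuous homomorphism $UM(A_0)\rtimes Q\to\operatorname{Aut}_T(A_0)$ given by $(v,q)\mapsto\operatorname{Ad}v\circ q$ is onto by (F2). Apply (F5). ∎

By Lemma 1, and by (F5) applied to $j$, the sequence of complexes
$$0\to C^*(G,\mathcal Z)\to C^*(G,P)\to C^*(G,Q)\to C^*_\ell(G,M)\to0\tag{4}$$
is exact. This holds even when $j(P)$ is not closed.

Let $\mathbb H^n$ be the cohomology of the mapping cone
$$C^n(G,P)\oplus C^{n-1}(G,Q),\qquad D(u,q)=(\partial u,\ ju-\partial q).$$
Thus $\mathbb H^2$ is the right side of (2). The cone contains $C^*(G,\mathcal Z)$. By (4), the map $(u,q)\mapsto\zeta q$ takes the quotient onto the shifted complex $C^{*-1}_\ell(G,M)$ with acyclic kernel. We obtain an exact sequence
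$$M^G\xrightarrow{d_2''}H^2(G,\mathcal Z)\to\mathbb H^2\to H^1_\ell(G,M)\xrightarrow{d_2'}H^3(G,\mathcal Z).\tag{5}$$
The two outer maps send $[\zeta q]$ to $[\partial u]$, where $ju=\partial q$.

### 3.2. Parts (a) and (c)

A 2-cocycle $(u,q)$ of the cone gives a twisted action $(q_s\tau_s,u)$ on $A_0$: the two axioms are exactly $\partial q=ju$ and $\partial u=0$. Adding $D(v,0)$ is an exterior equivalence, and adding $D(0,\phi)$ is conjugation by $\phi$. So every model gives a map
$$\Psi:\mathbb H^2\to\ker F.$$

*Surjectivity.* A class in $\ker F$ is represented by an action $\alpha$ on $A_0$. Apply Lemma 1 to $\alpha_s\tau_s^{-1}$. This shows that $\alpha$ is exterior equivalent to a twisted action $(q\tau,u)$ with $q$ valued in $Q$. Since $\operatorname{Ad}u=\partial q$, the cochain $u$ is valued in $P$ by (3). So $(u,q)$ is a cocycle of the cone representing the class.

*Injectivity.* Suppose $(u,q)$ and $(u',q')$ give the same Brauer class. Replace $E$ by the isomorphic model $E\otimes1$ on $\mathcal H\otimes\ell^2$. Then the twisted actions are exterior equivalent after conjugation by some $\phi\in\operatorname{Aut}_T(A_0)$.

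Write $\phi=\operatorname{Ad}w\circ\phi_0$ with $\phi_0\in Q$. Conjugation by $\phi_0$ changes $(u,q)$ by a coboundary, and conjugation by $\operatorname{Ad}w$ is an exterior equivalence. We may therefore assume that the two twisted actions are exterior equivalent, say through $v$. Then $\operatorname{Ad}v_s=q'_s-q_s\in Q$, so $v_s\in P$ by (3). Hence $(u',q')-(u,q)=D(v,0)$.

*Additivity.* Let $E$ be the unitary group of $L^\infty[0,1]$. The unitary group $\tilde E$ of $L^\infty([0,1]^2)$ is also a model, with bijection $\tilde\Psi$. Let $i_1,i_2:E\to\tilde E$ be the two tensor factor embeddings. Stabilization preserves Brauer classes, so $\tilde\Psi i_1=\Psi=\tilde\Psi i_2$. Hence $i_1=i_2$ on $\mathbb H^2$.

The tensor product of the twisted actions given by cocycles $x$ and $y$ is the one given by $i_1x+i_2y$. Therefore
$$\Psi[x]+\Psi[y]=\tilde\Psi[i_1x+i_2y]=\tilde\Psi[i_1(x+y)]=\Psi[x+y].$$

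This proves (c), and (5) becomes the sequence in (a). The formula for $\eta$ holds because exterior equivalence does not change $\zeta(\alpha_s\tau_s^{-1})$.

### 3.3. Part (b)

We follow the strategy of [CKRW], but avoid $\operatorname{Out}A$, which need not be Hausdorff.

Let $c\in H^3(T)^G$ and choose $A$ with $\delta(A)=c$. The pairs $(s,\gamma)$ such that $\gamma$ covers $s$ form a closed subgroup of $G\times\operatorname{Aut}A$. It maps onto $G$ by (F2). By (F5) there is a *section*, meaning a Borel map $\gamma:G\to\operatorname{Aut}A$ with $\gamma_e=\mathrm{id}$ and $\gamma_s$ covering $s$. Associativity and (F2) show that
$$n_\gamma(s,t)=\zeta(\gamma_s\gamma_t\gamma_{st}^{-1})$$
is a liftable 2-cocycle.

The other sections are the maps $\phi\gamma$ with $\phi:G\to\operatorname{Aut}_T(A)$ normalized and Borel, and $n_{\phi\gamma}=n_\gamma+\partial(\zeta\phi)$. So $d_2(c)=[n_\gamma]$ is well defined. It is additive because $n_{\gamma\otimes\gamma'}=n_\gamma+n_{\gamma'}$. Every liftable 1-cochain is of the form $\zeta\phi$. Hence $d_2(c)=0$ exactly when some section has $n_\gamma=0$. Call such a section *flat*.

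For a flat section, (F2) and (F5) give a Borel map $u$ with $\gamma_s\gamma_t=\operatorname{Ad}u(s,t)\,\gamma_{st}$. Define a Borel map $\lambda:G^3\to\mathcal Z$ by
$$\gamma_r(u(s,t))u(r,st)=\lambda(r,s,t)\,u(r,s)u(rs,t).$$
This is the Eilenberg–Mac Lane obstruction. It has the following purely algebraic properties [ML, §IV.8]:

- It is a 3-cocycle.
- Multiplying $u$ by a central cochain $\mu$ multiplies $\lambda$ by $\partial\mu$.
- It is unchanged when $(\gamma,u)$ is perturbed by the exterior equivalence formula.

So $o(\gamma)=[\lambda]\in H^3(G,\mathcal Z)$ is well defined and invariant under Borel inner perturbations. It vanishes exactly when $\gamma$ is part of a twisted action. Using $u\otimes u'$ gives $o(\gamma\otimes\gamma')=o(\gamma)+o(\gamma')$.

For $c\in\ker d_2$, let $O(c)$ be the nonempty set of values of $o$ on flat sections. Then
$$O(c)+O(c')\subset O(c+c').\tag{6}$$
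By Lemma 1, the flat sections on $A_0$ are, up to inner perturbation, exactly the $q\tau$ with $q\in C^1(G,Q)$ and $\partial(\zeta q)=0$. For these we can take $u$ in $P$ with $ju=\partial q$, and then $\lambda=\partial u$. Thus $O(0)=\operatorname{im}d_2'$.

Taking $c'=0$ and $c'=-c$ in (6) shows that $O(c)$ is exactly one coset of $\operatorname{im}d_2'$. Define $d_3(c)$ to be this coset. By (6), $d_3$ is a homomorphism. It vanishes at $c$ exactly when $A$ has a twisted action, which by (F4) is equivalent to $c\in\operatorname{im}F$.

### 3.4. Part (d)

If $M$ is countable, then $\operatorname{Inn}A_0$ is a Borel subgroup of countable index in $\operatorname{Aut}_T(A_0)$. It is open by the theorems of Baire and Pettis. So the liftable maps are precisely the Borel maps into the discrete group $M$. The formulas above then give the maps of [CKRW], up to the signs of $\xi$ and $d_2''$. ∎

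## 4. Two examples

We use a standard construction of locally unitary actions; compare [PR2].

**Lemma 2.** *Let $Y$ be a connected locally finite CW complex with $H^3(Y)=0$. Let $\pi:\pi_1(Y)\to\Lambda$ be a homomorphism to a countable abelian group. There is an action $\alpha$ of $\hat\Lambda$ on $C_0(Y,\mathcal K)$, trivial on $Y$, such that $\zeta(\alpha_g)$ is the Chern class of the flat line bundle with holonomy $g\circ\pi$.*

*Proof.* Form the flat bundle with fibre $\mathcal K(\ell^2\Lambda)$ using $\pi$ and the regular representation. Multiplication by a character $g$ commutes with translation by $a\in\Lambda$ up to the scalar $g(a)$. Conjugation by this multiplication operator is therefore a bundle automorphism. Its local implementing unitaries differ by the transition functions of the flat line bundle. Stabilize and use (F1), replacing $g$ by $g^{-1}$ if the sign convention requires it. ∎

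**Proposition 3.** *There is a pair $(G,T)$, with $G$ compact and acting trivially, for which no group topology on $M$ makes the sequence of Theorem A(a) defined and exact with continuous 1-cocycles in place of liftable ones.*

For Polish modules, Borel 1-cocycles are continuous. So this excludes every Moore group with coefficients in $M$.

*Proof.* Let $T$ be the mapping telescope of $S^1\xrightarrow{2}S^1\xrightarrow{2}\cdots$. Then $\pi_1(T)=\mathbb Z[\frac12]$, $H_2(T)=0$ and $H^3(T)=0$. Chern classes of flat line bundles give
$$M=\operatorname{Ext}(\mathbb Z[\tfrac12],\mathbb Z)=\operatorname{Hom}(\mathbb Z[\tfrac12],\mathbb T)/\operatorname{Hom}(\mathbb Z[\tfrac12],\mathbb R).$$
Apply Lemma 2 with $\Lambda=\mathbb Z[\frac12]/\mathbb Z$, so that $G=\hat\Lambda$ is the group $\mathbb Z_2$ of 2-adic integers. The homomorphism $\eta[\alpha]:G\to M$ is onto, since any character can be made trivial on $\mathbb Z$ by a real homomorphism. Its kernel is the dense subgroup $\mathbb Z$.

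If $\eta[\alpha]$ is continuous for a group topology on $M$, then $\{0\}$ is dense in $M$, so the topology is indiscrete. Every abstract homomorphism $G\to M$ is then continuous. There are at least $2^{\mathfrak c}$ of these, because $M$ is nonzero and divisible and $G$ contains a free abelian group of rank $\mathfrak c$. But $\ker F$ and $H^3(G,\mathcal Z)$ have cardinality at most $\mathfrak c$. Exactness is impossible. ∎

**Proposition 4.** *The stabilizer in $\operatorname{Homeo}(T)$ of a class in $H^3(T)$ need not be closed.*

*Proof.* Let $T\subset\mathbb R\times\mathbb R\times\mathbb R^3$ be the closed set consisting of the ray $\{0\}\times[0,\infty)\times\{0\}$ and the balls
$$D_k=\{(1/k,\ k(1-|v|),\ v/k):|v|\le1\},\qquad k\ge1.$$
Let $W$ be the union of their subsets $\{|v|<\frac12\}$. These form a locally finite family, so $H^3(T,T\setminus W)=\prod_k\mathbb Z$.

The coboundary of $b\in H^2(T\setminus W)$ has $k$-th coordinate $\pm\langle b,\partial D_k\rangle$. This vanishes for large $k$, because the spheres $\partial D_k$ shrink to the origin and $b$ vanishes near the origin. Every finitely supported sequence occurs, because each $D_k$ is open and closed. Hence $\prod\mathbb Z/\bigoplus\mathbb Z$ embeds in $H^3(T)$.

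Let $c$ be the class of $(1,1,\dots)$. Let $h_n$ act by $v\mapsto-v$ on $D_1,\dots,D_n$ and by the identity elsewhere. These involutions fix $c$. They converge uniformly to an involution sending $c$ to $-c\ne c$. ∎

## 5. A class that cannot be lifted

The main step in Theorem B is the following construction. It works because continuity of an action bounds certain Chern numbers, while a Dixmier–Douady class on a noncompact space can force them to grow arbitrarily fast.

**Proposition 5.** *Let $L$ be a Lie group diffeomorphic to $\mathbb R^3$. There are an $L$-space $T$ and a class $c\in H^3(T)^L$ such that $c\notin F(\mathrm{Br}_G(T))$ for every closed subgroup $G\le L$ with $L/G$ a point or a circle.*

The *degree* of a line bundle on $S^2$, or of a field of rank-one projections, means its Chern number.

**Lemma 6.** *For each finite open cover $(O_i)$ of $S^2$ there is an integer $N$ with the following property. If $q:S^2\to\mathcal K$ is a continuous field of rank-one projections with $\|q(x)-q(y)\|<\frac1{10}$ whenever $x,y$ lie in the same $O_i$, then $|\deg q|\le N$.*

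*Proof.* Choose a unit vector $\xi_i$ in the range of $q$ at some point of $O_i$. The section $q(x)\xi_i$ has norm greater than $0.9$ on $O_i$. On $O_i\cap O_j$, the function $t_{ij}(x)=\langle q(x)\xi_i,\xi_j\rangle$ has modulus greater than $0.81$ and oscillation at most $0.1$.

So the transition functions $t_{ij}/|t_{ij}|$ equal $e^{2\pi i\theta_{ij}}$, where $\theta_{ij}$ is continuous, $|\theta_{ij}|\le1$, and $\theta_{ij}$ has oscillation less than $0.1$. Up to sign, the Chern class is represented by the integer cocycle $\theta_{ij}+\theta_{jk}-\theta_{ik}$. On each triple intersection this cocycle is constant, with absolute value at most $3$. There are only finitely many such cocycles on the given cover. ∎

*Proof of Proposition 5.*

**The space.** Fix a left-invariant Riemannian distance $d$ on $L$. Let $\mathcal L$ be the space of 1-Lipschitz functions $L\to[0,\infty)$, with locally uniform convergence. By Arzelà–Ascoli it is locally compact and second countable. The group $L$ acts continuously on it by left translation. Put $f_k(x)=\max(0,k-d(e,x))$ and
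$$T=\{((k,g),\,g\cdot f_k):k\in\mathbb N,\ g\in L\}\ \cup\ (\{\infty\}\times\mathcal L)\ \subset\ (\mathbb N\times L)^+\times\mathcal L,$$
where $^+$ denotes one-point compactification. This is a closed invariant subspace. It contains $\mathbb N\times L$ as an open subset, and $*=(\infty,0)$ is a fixed point.

For fixed $k$, we have $(k,g)\to*$ as $g\to\infty$. So $S_k=(\{k\}\times L)\cup\{*\}$ is a 3-sphere.

Let $D\subset L$ be the closed unit ball about $e$. The continuous function $(y,f)\mapsto f(e)$ is at least $k-1$ on $\{k\}\times D$, so these compact sets form a locally finite family in $T$. Given any integers $w_k$, there is therefore a continuous map $T\to S^3$ that is constant outside these sets and has degree $w_k$ on $S_k$. It gives a class $c\in H^3(T)$ with $\langle c,S_k\rangle=w_k$. This class is $L$-invariant because $L$ is path connected.

**The class.** Fix decreasing neighbourhood bases $(U_k)$ of $*$ in $T$ and $(V_k)$ of $e$ in $L$. Choose a closed Euclidean ball $\Omega_k\subset L\cong\mathbb R^3$, regarded as a subset of $S_k$, such that
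$$S_k\setminus\operatorname{int}\Omega_k\subset U_k.$$
Cover $\Sigma_k=\partial\Omega_k$ by finitely many relatively open sets $O$ with $OO^{-1}\subset V_k$. Let $N_k$ be the bound from Lemma 6 for this cover, and take $w_k=N_k+1$.

**The contradiction.** Suppose $G$ acts on an algebra $A$ over $T$ with $\delta(A)=c$. Put $X=L/G$ and $x_0=eG$. Let $B$ be the stabilization of $\operatorname{Ind}_G^LA$, with its translation action $\beta$ of $L$.

Since $L\to X$ has local sections, $B$ has continuous trace. Its spectrum is $L\times_GT\cong X\times T$, with the diagonal action. The class $\delta(B)$ restricts to $c$ on $\{x_0\}\times T$.

Since $X$ is compact and $H^3(X)=0$, the class $\delta(B)$ vanishes on $X\times U$ for some compact neighbourhood $U$ of $*$. So there is $p\in B$ whose value at every point of $X\times U$ is a rank-one projection. Choose $k$ so large that
$$U_k\subset U\qquad\text{and}\qquad\|\beta_h(p)-p\|<\tfrac1{10}\quad(h\in V_k).\tag{7}$$
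Since $H^3(X\times\Omega_k)=0$, there is also $p'\in B$ that is a rank-one projection at every point of $X\times\Omega_k$.

Let $\mathcal E$ be the line bundle on $X\times\Sigma_k$ with fibres $p'(z)B(z)p(z)$. By the clutching description of the Dixmier–Douady class on $\{x_0\}\times S_k$, this bundle has degree $\pm w_k$ on $\{x_0\}\times\Sigma_k$.

Put $z_0=(x_0,(k,e))$ and consider the orbit map
$$o:\Sigma_k\to X\times\Sigma_k,\qquad o(g)=gz_0=(gx_0,(k,g)).$$
Because $L$ is contractible, $o$ is homotopic to $g\mapsto(x_0,(k,g))$. Thus $\deg o^*\mathcal E=\pm w_k$.

The automorphism $\beta_{g^{-1}}$ identifies $B(gz_0)$ with $B(z_0)\cong\mathcal K$. Put
$$q(g)=\beta_{g^{-1}}(p)(z_0),\qquad q'(g)=\beta_{g^{-1}}(p')(z_0).$$
Then $o^*\mathcal E$ has fibres $q'(g)\mathcal Kq(g)$. The field $q'$ consists of rank-one projections on the whole ball $\Omega_k$, so it has degree zero on $\Sigma_k$. Hence $|\deg q|=w_k$. On the other hand,
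$$\|q(g)-q(h)\|\le\|\beta_{hg^{-1}}(p)-p\|.$$
By (7) and Lemma 6, $|\deg q|\le N_k<w_k$. This is a contradiction. ∎

## 6. Proof of Theorem B

### 6.1. Cohomological tools

Let $T_\bullet$ be the nerve of $G\ltimes T$, so that $T_p=G^p\times T$. Put $H^n_G(T)=H^n(T_\bullet;\mathbb Z)$. There is a natural spectral sequence [De, §5.2]
$$E_1^{p,q}=H^q(G^p\times T)\ \Longrightarrow\ H^{p+q}_G(T).\tag{8}$$
For a compact Lie group acting on a manifold, $H^*_G$ is the cohomology of the Borel construction.

By [KMRW] and [Tu, Theorem 1.1(d)], $\mathrm{Br}_G(T)\cong H^2(T_\bullet;\mathcal S)$, where $\mathcal S$ is the sheaf of continuous circle-valued functions. Restriction to $T_0$ gives the Dixmier–Douady class. Sheaves of continuous real functions are fine, so the exponential sequence gives an exact sequence
$$H^2_c(G,V)\to\mathrm{Br}_G(T)\to H^3_G(T)\to H^3_c(G,V),\qquad V=C(T,\mathbb R).\tag{9}$$
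The map $F$ is the middle arrow followed by the edge map $H^3_G(T)\to H^3(T)^G$.

For a contractible Lie group and a Fréchet module $V$, the van Est theorem [Gu, Chapter III] gives
$$H^p_c(G,V)\cong H^p(\mathfrak g,V^\infty).\tag{10}$$
In particular, these groups vanish for $p>\dim G$.

### 6.2. Sufficiency

Let $G$ be in the list in (1). Then $G_0$ is contractible, $\Gamma=G/G_0$ is free, and $\dim G_0+\operatorname{cd}\Gamma\le2$. In (8) we have $E_2^{p,q}=H^p(\Gamma,H^q(T))$, which vanishes for $p\ge2$. So the edge map is onto. By (10) and the Hochschild–Serre sequence for the open subgroup $G_0$, we have $H^3_c(G,V)=0$. Now (9) gives (EX).

Let $G=K\times\mathbb R^\epsilon$, with $\epsilon\in\{0,1\}$, be in the list in (2). Averaging over $K$ gives $H^2_c(G,V)=H^2_c(\mathbb R^\epsilon,V^K)=0$. The compact space $K^p$ is an inverse limit of 2-connected manifolds, so its reduced Čech cohomology vanishes in degrees at most $2$. By Vietoris–Begle, $H^q(G^p\times T)=H^q(T)$ for $q\le2$, with every face map inducing the identity. Thus $E_2^{p,q}=0$ for $p>0$ and $q\le2$. The edge map is injective, and (9) gives (UN).

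### 6.3. Passing to subgroups

**Lemma 7.** *Let $H\le G$ be closed, and suppose $G\to G/H$ has a continuous section. If $G$ has (UN), so does $H$. If $G$ has (EX) and $G/H$ is discrete or contractible, then $H$ has (EX).*

*Proof.* Choose the section $s$ with $s(eH)=e$. For an $H$-space $Y$, put $T=G\times_HY\cong G/H\times Y$. Restriction to $H$ and $Y$ gives a homomorphism $\mathrm{Br}_G(T)\to\mathrm{Br}_H(Y)$ compatible with $F$.

A class $[A,\alpha]\in\mathrm{Br}_H(Y)$ is the restriction of the class of $\operatorname{Ind}_H^GA\cong C_0(G/H)\otimes A$. If $\delta(A)=0$, the induced algebra also has zero Dixmier–Douady class. This proves the first assertion.

For the second, it suffices to extend each $c\in H^3(Y)^H$ to a $G$-invariant class on $T$. If $G/H$ is discrete, translate $c$ to each copy of $Y$. If $G/H$ is contractible, restriction $H^3(T)\to H^3(Y)$ is an $H$-equivariant isomorphism. Each $s(x)$ is joined to $e$ by a path, so it acts trivially on $H^3(T)$. The unique extension of $c$ is therefore $G$-invariant. ∎

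An almost connected group has a maximal compact subgroup $K$, and is homeomorphic to $\mathbb R^m\times K$ as a right $K$-space [Ab, Appendix]. So both assertions of Lemma 7 apply to $K$.

### 6.4. Necessity in (1)

**Step 1: no nontrivial compact group $K$ has (EX).**

Suppose $K$ acts on a compact manifold $Y$ through a Lie quotient. By (8) and continuity of Čech cohomology, $H^*_K(Y)$ is the direct limit of the groups $H^*_{K'}(Y)$ over Lie quotients $K'$ through which the action factors. It therefore suffices to find an invariant class that extends to no $H^3_{K'}(Y)$.

Suppose first that $K$ is disconnected. By Lemma 7 we may pass to an open subgroup with a nontrivial character $\chi$. Let it act on $Y=S^1\times S^2$ by $\chi$ on the first factor. If the orientation class extended, then by the Künneth formula the generator of $H^1(S^1)$ would extend to $H^1_{K'}(S^1)$. The Gysin sequence would give $c_1(\chi)=0$ in $H^2(BK')$. This is impossible, since $c_1$ is injective on characters of a compact Lie group.

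Suppose next that $K$ is connected. Choose a nontrivial finite-dimensional unitary representation $\rho$, and let $K$ act on $Y=SU(n)$ by left translation through $\rho\oplus\bar\rho$. In $K'$ choose a circle on which $\rho$ has weights $m_i$, not all zero. For this circle, the generator of $H^3(Y)$ transgresses to
$$\pm c_2(\rho\oplus\bar\rho)=\mp\sum_i m_i^2\ne0\quad\text{in }H^4(BS^1)=\mathbb Z.$$
Since $H^1(Y)=H^2(Y)=0$, the generator does not extend.

Now let $G$ have (EX). It has an open almost connected subgroup. By Lemma 7 and Step 1, the maximal compact subgroup of that subgroup is trivial. By the Gleason–Yamabe theorem, $G$ is a Lie group. Its identity component $G_0$ is contractible, and $\Gamma=G/G_0$ is countable and discrete.

**Step 2: $\Gamma$ is free.**

For a $\Gamma$-space $T$, the map $H^*_\Gamma(T)\to H^*_G(T)$ is an isomorphism by (8). So $H^3_\Gamma(T)\to H^3(T)^\Gamma$ is always onto.

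The oriented 3-manifold $(\mathbb C\setminus\mathbb Z)\times\mathbb R$ is homotopy equivalent to a countably infinite wedge of circles. It therefore has a connected regular cover $N$ with deck group $\Gamma$. Let $T=N^+$. Then $H^3(T)=\mathbb Z$, with trivial action.

Work in the derived category $\mathcal D$ of $\mathbb Z\Gamma$-modules. We have
$$H^3_\Gamma(T)=\operatorname{Hom}_{\mathcal D}(\mathbb Z,R[3]),$$
where $R$ is the complex of global sections of the Godement resolution of $\mathbb Z$ on $T$. The fixed point at infinity splits $R$ as $\mathbb Z\oplus R_c$, where $R_c$ computes the compactly supported cohomology of $N$. Poincaré duality for a lifted triangulation identifies $R_c[3]$ with the cellular chain complex of $N$. Since the base is homotopy equivalent to a graph, this is equivalent to a two-term complex $C=[C_1\to C_0]$ of free $\mathbb Z\Gamma$-modules.

An equivariant extension of the generator of $H^3(T)$ thus gives a morphism $\mathbb Z\to C$ inducing an isomorphism on $H_0$. Up to sign, it splits the augmentation $C\to\mathbb Z$. For every module $W$, the group $H^2(\Gamma,W)=\operatorname{Hom}_{\mathcal D}(\mathbb Z,W[2])$ is then a summand of $\operatorname{Hom}_{\mathcal D}(C,W[2])=0$. By the Stallings–Swan theorem [Sw], $\Gamma$ is free.

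**Step 3: $\dim G_0\le2$.**

Suppose $\dim G_0\ge3$. By the Levi decomposition, the contractible group $G_0$ is a semidirect product of a simply connected solvable group and a product of copies of $\widetilde{SL}_2(\mathbb R)$. A simply connected solvable group is an iterated semidirect product of copies of $\mathbb R$. So $G_0$ has a closed subgroup $L$ diffeomorphic to $\mathbb R^3$.

The quotient $G_0/L$ is contractible, and $G_0\to G_0/L$ has a section. By Lemma 7, applied twice, $L$ has (EX). This contradicts Proposition 5.

**Step 4: if $\dim G_0=2$, then $\Gamma$ is trivial.**

Here $G_0$ is $\mathbb R^2$ or $\mathrm{Aff}$. Its automorphism group is $GL_2(\mathbb R)$ or $\mathbb R\rtimes\mathbb R^\times$, respectively. In both groups every square lies on a one-parameter subgroup.

If $\Gamma\neq1$, choose $g\in G$ whose image has infinite order. The open subgroup generated by $G_0$ and $g^2$ is $G_0\rtimes\mathbb Z$. It embeds in a group $L=G_0\rtimes\mathbb R$ with quotient a circle. It has (EX) by Lemma 7, again contradicting Proposition 5.

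Finally, if $\dim G_0=0$, then $G=\Gamma$. If $\dim G_0=1$, then $G_0=\mathbb R$, and the extension splits because $\Gamma$ is free. This proves (1).

### 6.5. Necessity in (2)

**Step 1: neither $\mathbb R^2$ nor $\mathrm{Aff}$ has (UN).**

Let $H$ be one of these groups. Take $T$ and $c$ from Proposition 5 for $L=H\times\mathbb R$. Since $H$ has (EX), it has an action $\alpha$ on an algebra $A$ with $\delta(A)=c$. Choose $\gamma\in\operatorname{Aut}A$ covering $(e,1)\in L$. Then $\gamma\alpha\gamma^{-1}$ covers the same $H$-action as $\alpha$.

Suppose $H$ has (UN). By (F3), after composing $\gamma$ with an element of $\operatorname{Aut}_T(A)$, we have
$$\gamma\alpha_s\gamma^{-1}=\operatorname{Ad}v_s\,\alpha_s$$
for an $\alpha$-cocycle $v$. On $A\otimes\mathcal K(L^2(H))$, put $\beta=\alpha\otimes\operatorname{Ad}\lambda$, where $\lambda$ is the left regular representation. Let $W$ be the unitary multiplier given by the function $r\mapsto v_r$.

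The cocycle identity gives $\beta_s(W)(r)=\alpha_s(v_{s^{-1}r})=v_s^*v_r$, so $W\beta_s(W^*)=v_s\otimes1$. Hence $\operatorname{Ad}W^*\circ(\gamma\otimes\mathrm{id})$ commutes with $\beta$. This produces an action of $H\times\mathbb Z$ with Dixmier–Douady class $c$, contradicting Proposition 5.

Now let $G$ have (UN).

**Step 2: $G$ is connected.**

Otherwise, by van Dantzig's theorem, $G/G_0$ is either nontrivial and discrete or has a nontrivial profinite open subgroup. In both cases an open subgroup $H\le G$ maps continuously onto $\mathbb Z/n$ for some $n>1$.

Apply Lemma 2 to $Y=S^1\cup_ne^2$ and $\Lambda=\pi_1(Y)=\mathbb Z/n$. Nontrivial flat line bundles on $Y$ have nonzero Chern class. Inflating the resulting action to $H$ gives an element of $\ker F$ with $\eta\ne0$. This contradicts Lemma 7.

**Step 3: the maximal compact subgroup $K$ is a product of simply connected simple groups.**

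The group $K$ is connected and has (UN). Let it act trivially on $S^1$. Theorem A gives $H^2(K,C(S^1,\mathbb T))=\ker F=0$. Both $\mathbb Z$ and $\mathbb T$ are topological direct summands of $C(S^1,\mathbb T)$, so
$$H^2(K,\mathbb Z)=H^2(K,\mathbb T)=0.$$
Since $\operatorname{Hom}(K,\mathbb T)$ embeds in $H^2(K,\mathbb Z)$, the group $K$ has no nontrivial characters. By [HM, Chapter 9], $K=\tilde K/D$, where $\tilde K$ is a product of at most countably many simply connected compact simple Lie groups and $D$ is central.

If $D\ne1$, take an irreducible representation of $\tilde K$ that is nontrivial on $D$. It gives a projective representation of $K$. This has no unitary lift, because $\tilde K$ has no nontrivial characters. That contradicts $H^2(K,\mathbb T)=0$. So $K=\tilde K$.

**Step 4: conclusion.**

Choose a compact normal subgroup $N\subset K$ of $G$ with $G/N$ Lie. Since $K/N$ is Lie, the identity component $K'$ of $N$ is the product of all but finitely many factors of $K$, and $N/K'$ is finite. Thus $L=G/K'$ is a Lie group. It is simply connected, being homeomorphic to $\mathbb R^m\times K/K'$.

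By Iwasawa's theorem on compact normal subgroups of connected groups [Iw, Theorem 2], $G=K'C$, where $C$ is the centralizer of $K'$. The map $C\to L$ has profinite central kernel $Z(K')$, so it is an inverse limit of finite coverings. Each covering has a unique continuous homomorphic section. These sections are compatible, and they give $G\cong K'\times L$.

A principal bundle over a manifold with contractible Lie structure group has a section. So Lemma 7 and Step 1 show that $L$ has no closed subgroup isomorphic to $\mathbb R^2$ or $\mathrm{Aff}$. It therefore has no closed simply connected solvable subgroup of dimension at least $2$.

In particular, the radical of $L$ has dimension at most $1$. Its Levi factor $S$ is compact, since a noncompact simple factor would contain such a subgroup, namely its Iwasawa subgroup $AN$. Hence $L=S$ or $L=S\times\mathbb R$, with $S$ compact, semisimple and simply connected. This proves (2).

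The groups in (1) have no nontrivial compact subgroups, which gives the last assertion of Theorem B. ∎

## 7. Proof of Theorem C

Since $G$ is contractible, (8) gives $H^3_G(T)=H^3(T)$. By (9) and (10), it suffices to show that $H^p(\mathfrak g,V^\infty)=0$ for $p\ge2$. We use the contraction argument that produces bounded primitives in negative curvature; compare [Gr].

As $T$ is compact, $V=C(T,\mathbb R)$ is a Banach space with an isometric representation $\pi$. The topology of $V^\infty$ is given by the seminorms $\|\pi(D)v\|$, for $D\in U(\mathfrak g)$. Put $a_t=\exp(tX)$. For a $p$-cocycle $\omega$, define
$$\omega_t=\pi(a_t)\circ\omega\circ\Lambda^p\operatorname{Ad}(a_{-t}).$$

The map $\operatorname{Ad}(a_{-t})$ fixes $X$ and contracts $\mathfrak n$ exponentially as $t\to\infty$. Since
$$\|\pi(D)\pi(a_t)v\|=\|\pi(\operatorname{Ad}(a_{-t})D)v\|,$$
the operators $\pi(a_t)$, for $t\ge0$, are equicontinuous on $V^\infty$. For $p\ge2$, the map $\Lambda^p\operatorname{Ad}(a_{-t})$ decays exponentially. Hence $\omega_t\to0$ exponentially in every seminorm.

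Cartan's formula gives $\frac{d}{dt}\omega_t=d\,\iota_X\omega_t$. Therefore
$$\omega=-d\int_0^\infty\iota_X\omega_t\,dt,$$
and $\omega$ is a coboundary. ∎

## References

[Ab] H. Abels, *Parallelizability of proper actions, global K-slices and maximal compact subgroups*, Math. Ann. 212 (1974).

[AM] T. Austin, C. C. Moore, *Continuity properties of measurable group cohomology*, arXiv:1004.4937.

[BCR] P. Bouwknegt, A. Carey, R. Ratnam, *A Chern–Weil isomorphism for the equivariant Brauer group*, arXiv:1109.3306.

[BLP] J. Bergfalk, M. Lupini, A. Panagiotopoulos, *The definable content of homological invariants II: Čech cohomology and homotopy classification*, Forum Math. Pi 12 (2024). See also arXiv:1909.03641.

[CKRW] D. Crocker, A. Kumjian, I. Raeburn, D. P. Williams, *An equivariant Brauer group and actions of groups on C\*-algebras*, J. Funct. Anal. 146 (1997). Numbering follows arXiv:funct-an/9412002.

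[De] P. Deligne, *Théorie de Hodge III*, Publ. Math. IHÉS 44 (1974).

[EW] S. Echterhoff, D. P. Williams, *Locally inner actions on $C_0(X)$-algebras*, J. Operator Theory 45 (2001).

[Gr] M. Gromov, *Kähler hyperbolicity and $L_2$-Hodge theory*, J. Differential Geom. 33 (1991).

[Gu] A. Guichardet, *Cohomologie des groupes topologiques et des algèbres de Lie*, CEDIC, 1980.

[HM] K. H. Hofmann, S. A. Morris, *The Structure of Compact Groups*, de Gruyter.

[Iw] K. Iwasawa, *On some types of topological groups*, Ann. of Math. 50 (1949).

[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[KMRW] A. Kumjian, P. S. Muhly, J. N. Renault, D. P. Williams, *The Brauer group of a locally compact groupoid*, Amer. J. Math. 120 (1998).

[Ku] A. Kumjian, *On equivariant sheaf cohomology and elementary C\*-bundles*, J. Operator Theory 20 (1988).

[ML] S. Mac Lane, *Homology*, Springer, 1963.

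[Mo] C. C. Moore, *Group extensions and cohomology for locally compact groups III*, Trans. Amer. Math. Soc. 221 (1976).

[MP] R. Meyer, U. Pennig, *Crossed module actions on continuous trace C\*-algebras*, arXiv:1506.01311.

[PaR] J. A. Packer, I. Raeburn, *Twisted crossed products of C\*-algebras*, Math. Proc. Cambridge Philos. Soc. 106 (1989).

[PR1] J. Phillips, I. Raeburn, *Automorphisms of C\*-algebras and second Čech cohomology*, Indiana Univ. Math. J. 29 (1980).

[PR2] J. Phillips, I. Raeburn, *Crossed products by locally unitary automorphism groups and principal bundles*, J. Operator Theory 11 (1984).

[PRW] J. A. Packer, I. Raeburn, D. P. Williams, *The equivariant Brauer groups of principal bundles*, J. Operator Theory 36 (1996).

[RW] I. Raeburn, D. P. Williams, *Morita Equivalence and Continuous-Trace C\*-Algebras*, AMS, 1998.

[Sw] R. G. Swan, *Groups of cohomological dimension one*, J. Algebra 12 (1969).

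[Tu] J.-L. Tu, *Groupoid cohomology and extensions*, Trans. Amer. Math. Soc. 358 (2006); arXiv:math/0404257.
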